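# An unbounded number of mobility edges in quasiperiodic Gross-Pitaevskii chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mobility edge of the Bogoliubov excitations in the nonlinear Aubry-André model branches, and that the number of branches can be arbitrarily large. For every $N$ there is an open dense set of modulation frequencies at which, for suitable low densities and potential strengths near the self-dual value, $N$ consecutive excitation bands are alternately localized and extended. We obtain an asymptotically exact formula for the localization length in each band. Odd bands localize below the threshold of the linear model, and even bands stay extended above it. Critical states exist in each band, but only near the tip of its tongue.

*Introduction*—Localization in one dimension [1] takes a particularly simple form in the Aubry-André (AA) chain with hopping $J$ and an incommensurate potential of amplitude $W$ [2]. Its inverse localization length equals $\max\{0,\ln(W/2J)\}$ throughout the spectrum, so there is no mobility edge. Cold atoms realize this chain [3], and they raise the question of what a condensate does to the transition.

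Lellouch and Sanchez-Palencia [4] used numerics and perturbation theory to find an edge between extended low-energy and localized high-energy Bogoliubov-de Gennes (BdG) modes. Utesov, Kim, and Flach [5] then observed numerically that this boundary branches into tongues, with fractal states at their ends. Their analytical estimates concern the top of the spectrum and the phonons. To our knowledge, the tongues have not been derived, and it is not known how many there can be. For linear chains, Avila [6] produced arbitrarily many alternations by designing a perturbation of the critical AA potential. No such freedom is available here, because the condensate determines the perturbation.

In this paper we prove that tongues of both kinds exist in the infinite chain, locate their tips, and show that their number is unbounded. The physical criterion compares how a band of a rational approximant depends on the potential phase and on the boundary twist, as in Refs. [7, 8]. We use the theory of analytic cocycles [6, 9] to turn this comparison into a proof.

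*General formulae*—The Hamiltonian is

$$\mathcal H=\sum_l\Big[W\cos(2\pi\beta l+\varphi)|\psi_l|^2-J(\psi_{l+1}^*\psi_l+\text{c.c.})+\frac g2|\psi_l|^4\Big],\tag{1}$$

and $a$ denotes the mean of $|\psi_l|^2$. We set $J=g=1$, $\alpha=2\pi\beta$, $x=\varphi+\pi$, and

$$(Hu)_l=-u_{l+1}-u_{l-1}-W\cos(x+\alpha l)\,u_l .$$

The ground state is a positive solution $G_l=G(x+\alpha l)$ of

$$(H-\mu)G+G^3=0 .\tag{2}$$

Indeed, given such a solution, replacing $G$ by $\psi$ changes $\mathcal H-\mu\sum_l|\psi_l|^2$ by

$$\sum_l\Big[G_lG_{l+1}\Big|\frac{\psi_{l+1}}{G_{l+1}}-\frac{\psi_l}{G_l}\Big|^2+\frac12\big(|\psi_l|^2-G_l^2\big)^2\Big]\ge0 .$$

With $n=G^2$, the BdG amplitudes $(\chi,\Pi)$ at energy $\lambda$ are annihilated by

$$\mathcal B(\lambda)=\begin{pmatrix}H-\mu+2n-\lambda&-n\\-n&H-\mu+2n+\lambda\end{pmatrix}.\tag{3}$$

The spectrum $\Sigma$ consists of those $\lambda>0$ for which $\mathcal B(\lambda)$ has no bounded inverse. Put $L_-=H-\mu+n\ge0$ and $L_+=L_-+2n$. Passing to $\chi\pm\Pi$ shows that $\lambda\in\Sigma$ exactly when $\lambda^2$ is in the spectrum of the self-adjoint operator $M=L_+^{1/2}L_-L_+^{1/2}$.

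Equation (3) defines symplectic $4\times4$ transfer matrices. At the complex phase $x+iy$, their Lyapunov exponents, averaged over $x$, are $\gamma_1\ge\gamma_2\ge-\gamma_2\ge-\gamma_1$. We write $\gamma(\lambda,y)=\gamma_2$, so that $\gamma(\lambda,0)$ is the inverse localization length. We use Avila's classification [6], which is customary for exact mobility edges [10]. An energy $\lambda\in\Sigma$ is

- *localized* if $\gamma(\lambda,0)>0$;
- *extended* if $\gamma(\lambda,y)=0$ for all small $y$;
- *critical* otherwise.

The transfer matrices are called $k$-dominated if a continuous invariant field of $k$-planes grows uniformly faster than an invariant complement. We need two facts from Ref. [9] (Theorems 1.2 and 1.3, and Secs. 3 and 4).

**(A)** Domination survives small changes of $\beta$ and uniformly small changes of the matrices. The sum $\gamma_1+\dots+\gamma_k$, which is then the average expansion of the invariant planes, changes continuously.

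**(B)** For irrational $\beta$ and analytic matrices, this sum is convex and piecewise affine in $y$. If $\gamma_k>\gamma_{k+1}$ at some $y$, the sum is affine near $y$ if and only if there is $k$-domination at $y$. Its slope is then an integer.

For $\beta=P/Q$ in lowest terms, let $h^\pm(x)$ be the $Q\times Q$ matrices of $H$ with periodic and antiperiodic boundary conditions. The Chambers relation [11] reads

$$\det[h^\pm(x)-E]=D(E)-2\kappa\cos Qx\mp2,\qquad\kappa=(W/2)^Q .\tag{4}$$

The polynomial $D(E)=\prod_{j=0}^{Q-1}(e_j-E)$ has simple real zeros $e_0<e_1<\cdots$. We define

$$t_j=\frac1{|D'(e_j)|},\qquad r_j=\frac1{4^j}\binom{2j}{j},\qquad\eta_j=2r_j\,\frac{t_0}{t_j}.\tag{5}$$

Here $t_j$ is the effective hopping in band $j$. All these quantities belong to the linear chain at the given $W$.

*Spectrum and mobility edges*—Our main result is the following.

**Theorem.** *Fix a reduced fraction $p/q$, an integer $N$, and numbers $0<\epsilon\le1/4$ and $m_1\ge600$. For every fraction $P/Q$ with $|Pq-pQ|=1$ and sufficiently large $Q$, there is $\delta>0$ with the following property. Let $\beta$ be irrational with $|\beta-P/Q|<\delta$, and let*

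$$\tfrac12\le\kappa\le2,\qquad\mu=e_0+mt_0,\qquad300\le m\le m_1 .$$

*(a) Equation (2) has a positive analytic solution. Its density is $(m+2)t_0/(c_0\sqrt Q)$ up to a relative error $\epsilon$, where $c_0>0$ depends only on $p/q$.*

*(b) For $j=1,\dots,N$, each of the disjoint intervals $I_j=\{\lambda:|\mu+\lambda-e_j|\le7t_j\}$ meets $\Sigma$, and its endpoints lie outside $\Sigma$.*

*(c) For every $\lambda\in\Sigma\cap I_j$ and $|y|\le4/Q$,*

$$\gamma(\lambda,y)=\max\{0,\ \Phi_j+|y|\},\qquad\Big|\Phi_j-\ln\frac W2+(-1)^j\frac{\eta_j}{Q}\Big|\le\epsilon\,\frac{\eta_j}{Q},\tag{6}$$

*where $\Phi_j$ is continuous in $(\lambda,W,\mu)$. Moreover, $\eta_j\to0$ as $Q\to\infty$, and $\eta_j\ge Q^{-C_j}$ with $C_j$ independent of $Q$.*

Three consequences follow.

First, both kinds of tongue occur. The whole band $\Sigma\cap I_j$ is extended if $Q\ln(W/2)<[(-1)^j-\epsilon]\eta_j$, and it is localized if $Q\ln(W/2)>[(-1)^j+\epsilon]\eta_j$. With $J$ restored, its transition lies at

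$$W_j\simeq2J\Big[1+(-1)^j\,\frac{2}{4^jQ}\binom{2j}{j}\frac{t_0}{t_j}\Big].\tag{7}$$

In particular, repulsion localizes the odd bands at values $W<2J$, where the entire linear spectrum is extended.

Second, the number of mobility edges is unbounded. At $W=2$ and nearby, the odd bands are localized and the even bands are extended. The character of the spectrum therefore changes at least $N-1$ times as $\lambda$ grows. By (a) and continuity, this happens on an open subset of the $(W,a)$ plane.

Every $p/q$ is a limit of admissible fractions $P/Q$. Hence, for each $N$, the intervals $|\beta-P/Q|<\delta$ with $Q\ge N$ form an *open dense* set of frequencies. Intersecting over $N$ gives a dense $G_\delta$ set of irrational $\beta$. At each such fixed $\beta$ and $W=2$, the number of mobility edges is unbounded as $a\to0$.

Third, critical states exist and are confined to the tips. By Eq. (6), an energy is critical exactly when $\Phi_j=0$, which requires $|Q\ln(W/2)-(-1)^j\eta_j|\le\epsilon\eta_j$. To see that this happens, fix $m$ and follow the lowest point of $\Sigma\cap I_j$. It is continuous in $W$, by (b) and the norm continuity of $M$. Along this path, $\Phi_j$ changes sign between $\kappa=1/2$ and $\kappa=2$.

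*Effective low-energy theory*—The mechanism can be read off Eq. (4). A narrow band $j$ has hopping $t_j$ and a modulation $-(-1)^j2\kappa t_j\cos Qx$, whose sign alternates with $j$. The condensate occupies band $0$ and is densest where that band is lowest. Its Hartree potential adds $4r_j\kappa t_0\cos Qx$ to band $j$, with a sign that does not alternate. It thus weakens the modulation of even bands and strengthens that of odd bands.

We now prove the theorem. All asymptotic symbols refer to $Q\to\infty$ at fixed $j$. They are uniform in $\kappa$, $m$, $\lambda\in I_j$, and $|\mathrm{Im}\,x|\le5/Q$. The symbol $O^*$ allows an extra fixed power of $Q$. The following two lemmas are proved in the End Matter.

**Lemma 1.** *There are $\omega,c_0>0$, depending only on $p/q$, such that:*

*(i) $Q(e_j-e_0)\to j\omega$ and $t_j\le e^{-cQ}$ for some $c>0$. For $j\ge1$, $Q^{-C_j}\le t_0/t_j=o(1)$.*

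*(ii) $D'(E)=(-1)^{j+1}t_j^{-1}[1+o(1)]$ for complex $E$ with $|E-e_j|\le Q^{-3}$.*

*(iii) The matrix $h^\pm(x)$ has a simple eigenvalue $E_j^\pm=e_j+O(t_j)$. Its eigenvector $\phi_j^\pm$, normalized by $\phi^T\phi=1$, satisfies $\|\phi_j^\pm\|_2=O(1)$, $\|\phi_j^\pm\|_\infty=O(Q^{-1/4})$, and*

$$\sqrt Q\sum_l(\phi^\pm_{j,l})^2(\phi^+_{0,l})^2\to c_0r_j .\tag{8}$$

*(iv) If $Q(E-e_0)\to j\omega$, the resolvent $(h^\pm-E)^{-1}$ with the pole at $E_j^\pm$ removed is $O(Q)$. If $Q(E-e_0)\to-j\omega$ with $j\ge1$, the full resolvent is $O(Q)$.*

Equation (4) and Lemma 1(ii) give

$$\nu(x)\equiv\mu-E_0^+(x)=t_0\,[m+2+2\kappa\cos Qx+o(1)] .\tag{9}$$

Since $4\cosh5<297$, we have $\mathrm{Re}\,\nu\ge t_0$ throughout the strip. This is the reason for requiring $m\ge300$.

**Lemma 2.** *For $\beta=P/Q$, Eq. (2) has a $2\pi$-periodic solution $G^0(x)$, holomorphic for $|\mathrm{Im}\,x|<5/Q$ and positive for real $x$, with*

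$$n_l=\frac{\nu\,(\phi^+_{0,l})^2}{\sum_k(\phi^+_{0,k})^4}+O^*(t_0^2).\tag{10}$$

*For fixed $Q$ and $\beta$ near $P/Q$, there is a holomorphic solution $G=G^0+O(\beta-P/Q)$ on $|\mathrm{Im}\,x|<4.5/Q$. It is positive for real $x$ and continuous in $(W,\mu)$.*

Averaging Eq. (10) over $l$ and real $x$ proves part (a).

Next we evaluate the BdG determinant at $\beta=P/Q$. If $X^{-1}=R+uu^T/d$, the formula for a rank-one perturbation gives

$$\det(X+Y)=\frac{\det X}{d}\,\det(1+RY)\,\big[d+u^TY(1+RY)^{-1}u\big].$$

Suppose that the dimension is $O(Q)$, $\|u\|=O(1)$, $\|R\|=O(Q)$, and $\|Y\|=O(t_0)$. Then

$$\det(X+Y)=\frac{\det X}{d}\,[1+O^*(t_0)]\,\big[d+u^TYu+O^*(t_0^2)\big].\tag{11}$$

The case $d=0$ is understood by continuity.

Let $\lambda\in I_j$, $E=\mu+\lambda$, and $\tilde E=\mu-\lambda$. We apply Eq. (11) to the periodic and antiperiodic restrictions $\mathcal B^\pm$, with

$$X=\mathrm{diag}(h^\pm-E,\ h^\pm-\tilde E),\quad Y=\begin{pmatrix}2n&-n\\-n&2n\end{pmatrix},\quad u=(\phi_j^\pm,0),\quad d=E_j^\pm-E .$$

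The required bounds follow from Lemma 1(iii),(iv) and Eq. (10). The individual factors are as follows.

- By Eqs. (8) and (10), $u^TYu=2r_j\nu+o(t_0)$.
- Since $\det(h^\pm-E)=D(E)-D(E_j^\pm)$, Lemma 1(ii) gives $\det(h^\pm-E)/d=(-1)^jt_j^{-1}[1+o(1)]$.
- Since $Q(\tilde E-e_0)\to-j\omega$, the product form of $D$ gives $D(\tilde E)\ge(e_0-\tilde E)/t_0\ge c/(Qt_0)$. Hence $\det(h^\pm-\tilde E)=D(\tilde E)[1+O^*(t_0)]$.

The errors $O^*(t_0)$ and $O^*(t_0^2)/t_j$ are exponentially small, so they are $o(\eta_j)$. Inserting Eq. (9), we obtain

$$\det\mathcal B^\pm=D(\tilde E)\,\big[\xi-2\kappa_j\cos Qx\mp2+o(\eta_j)\big],\tag{12}$$

where

$$\kappa_j=\kappa\,[1-(-1)^j\eta_j],\qquad\xi=D(E)+(-1)^j(m+2)\eta_j .$$

As $\lambda$ crosses $I_j$, the quantity $\xi$ runs between $\pm7+o(1)$.

Let $z^{\pm1}$ and $\tilde z^{\pm1}$ be the Floquet multipliers over $Q$ sites, with $|\tilde z|\ge|z|\ge1$. Put $\Delta=z+1/z$ and $\tilde\Delta=\tilde z+1/\tilde z$. The determinant of a periodic difference operator is given by the characteristic polynomial of its monodromy matrix, so $\det\mathcal B^\pm=(\Delta\mp2)(\tilde\Delta\mp2)$. The difference and the sum of the two equations (12) therefore give

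$$\Delta+\tilde\Delta=D(\tilde E)[1+o(\eta_j)],\qquad\Delta\tilde\Delta=D(\tilde E)[\xi-2\kappa_j\cos Qx+o(\eta_j)].$$

Thus $\tilde\Delta$ is exponentially large, and

$$\Delta=\xi-2\kappa_j\cos Qx+o(\eta_j).\tag{13}$$

This is the discriminant of an AA chain with $\kappa$ replaced by $\kappa_j$. The error is smaller than the change in the coupling.

Because $|\tilde z|>|z|$ at every $x$, the transfer matrices are 1-dominated for all $|y|\le4/Q$. For $3.5\le Qy\le4$ we have $|\Delta|\ge2\kappa_j\sinh3.5-7-o(1)>8$, so there they are also 2-dominated. To find $\gamma$ in this range of $y$, we use

$$\ln|z|=\int_0^{2\pi}\ln|\Delta-2\cos k|\,\frac{dk}{2\pi}.$$

For each $k$, the expression $\xi-2\cos k-2\kappa_j\cos Q(x+iy)$ is dominated by its term $-\kappa_je^{Qy-iQx}$. By Jensen's formula, the average over $x$ of the logarithm of its modulus is $\ln\kappa_j+Qy$. Hence, at $\beta=P/Q$,

$$Q\gamma(\lambda,y)=\ln\kappa-(-1)^j\eta_j+Qy+o(\eta_j),\qquad3.5\le Qy\le4 .\tag{14}$$

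Now fix a large $Q$ and take an irrational $\beta$ close to $P/Q$. The parameters $(W,m,\lambda,y)$ range over a compact set. By Lemma 2 and fact (A), one $\delta>0$ therefore ensures that both dominations persist and that Eq. (14) holds with an error of at most $\epsilon\eta_j$.

The exponents are even in $y$, since the transfer matrices are real for real $x$. By (B), $\gamma_1$ is affine, and so it is constant. Consequently $\gamma=(\gamma_1+\gamma_2)-\gamma_1$ is even, convex, and piecewise affine, with integer slopes wherever it is positive. Equation (14) forces its slope on $3.5\le Qy\le4$ to equal $1$. Only the slopes $0$ and $1$ can then occur for $0\le y\le4/Q$, and

$$\gamma(\lambda,y)=\max\{\gamma(\lambda,0),\ \Phi_j+|y|\},\qquad\Phi_j\equiv\gamma(\lambda,4/Q)-4/Q .$$

The function $\Phi_j$ is continuous by (A), and it obeys the bound in Eq. (6).

Suppose that $\gamma(\lambda,0)>\max\{0,\Phi_j\}$. Then $\gamma$ is positive and constant near $y=0$, and (B) gives 2-domination at $y=0$. For symplectic matrices this is an exponential dichotomy, which yields a bounded inverse of $\mathcal B(\lambda)$. Therefore $\gamma(\lambda,0)=\max\{0,\Phi_j\}$ on $\Sigma\cap I_j$. This proves part (c).

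It remains to prove (b). At the endpoints of $I_j$, Eq. (13) gives $|\Delta|\ge3-o(1)$ for all real $x$. The resulting 2-domination persists, so these endpoints are outside $\Sigma$. Now fix $W=2$, $m=300$, and $x=\pi/2Q$. For $\beta=P/Q$, the real function $\Delta$ vanishes inside $I_j$, so there is spectrum there. The self-adjoint operators $M$ converge strongly as $\beta\to P/Q$, so $I_j$ also contains spectrum for nearby $\beta$. As $W$ and $m$ vary, this spectrum moves continuously and cannot cross the endpoints. This completes the proof. ∎

*Conclusion*—We have shown that the branching of the mobility edge, first seen on finite chains [5], occurs in the infinite nonlinear AA model, with no bound on the number of branches. It arises because the modulation of successive bands alternates in sign, while the Hartree potential of the condensate does not. Equations (6) and (7) give the localization length and the tongue tips in terms of the linear chain alone.

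The result is asymptotic, and we have not estimated $\delta$ or the required size of $Q$. It covers frequencies arbitrarily close to the inverse golden ratio, but we have not shown that it covers that value itself. The high-density tongues of Ref. [5] are also outside its range. Our statements concern Lyapunov exponents; we do not determine spectral measures or participation-number exponents.

## End Matter

*Landau levels of the linear chain*—Here we prove Lemma 1. The oscillator description of the lowest bands near a rational frequency is well known [12]. We derive it because we also need quartic overlaps and complex phases. It suffices to argue along subsequences on which $Pq-pQ$ is constant and the bounded quantity $Q(W-2)$ converges. We label the sites by $-Q/2<l\le Q/2$.

**Step 1: the oscillator at $x=0$.** Let $\mathcal E(x)$ be the lowest periodic eigenvalue for $\beta=p/q$ and $W=2$. It is simple by the Perron-Frobenius theorem. Its positive eigenvector, normalized to unit mean square, has the form $\Psi(x+2\pi pl/q)$ with $\Psi$ analytic and even.

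Equation (4) for $p/q$ reads $D_{p/q}(\mathcal E(x))=2+2\cos qx$. The derivative of $D_{p/q}$ is negative up to and including its first zero. Hence $\mathcal E(x)-\mathcal E(0)$ is bounded above and below by positive multiples of $1-\cos qx$.

Put $\alpha=2\pi P/Q$ and $w_l=\Psi(\alpha l)$. Since $\alpha-2\pi p/q=\pm2\pi/qQ$, Taylor expansion gives

$$(Hw)_l=\big[\mathcal E(2\pi l/qQ)+b(\alpha l)/Q+o(1/Q)\big]w_l$$

with a smooth function $b$. Define $T=Q[h^\pm(0)-\mathcal E(0)]+C_0$. For $u_l=w_lf_l$, summation by parts yields

$$\langle u,Tu\rangle=\sum_l\big[Qw_lw_{l+1}|f_{l+1}-f_l|^2+U_lw_l^2|f_l|^2\big].\tag{15}$$

For a large enough constant $C_0$,

$$U_l=Q[\mathcal E(2\pi l/qQ)-\mathcal E(0)]+b(\alpha l)+C_0+o(1)\ \ge\ 1+cl^2/Q .$$

Write $f_l=Q^{-1/4}F(s)$ with $s=l/\sqrt Q$. On bounded ranges of $s$, the sequences $w_l$ and $b(\alpha l)$ converge uniformly to $q$-periodic ones. The norm tends to $\int|F|^2ds$, and the limit of the form (15) is

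$$\int\big[k_1|F'|^2+(k_2s^2+k_3)|F|^2\big]ds .\tag{16}$$

Here $k_1$ is the harmonic mean of the limiting $w_lw_{l+1}$, $k_2=2\pi^2\mathcal E''(0)/q^2$, and $k_3$ is a constant. Three observations justify this limit.

- Sequences on which (15) is bounded have bounded $\int(|F'|^2+s^2|F|^2)\,ds$ after linear interpolation. They are therefore precompact in $L^2$.
- On each block of $q$ bonds, the Cauchy-Schwarz inequality gives $\sum w_lw_{l+1}|f_{l+1}-f_l|^2\ge[k_1/q-o(1)]\,|f_{\rm end}-f_{\rm start}|^2$. So (16) is a lower bound in the limit.
- The bound is attained for smooth compactly supported $F$ by sampling it at points with spacing $k_1/(w_lw_{l+1}\sqrt Q)$.

By the min-max principle, each eigenvalue of $T$ of fixed index converges to that of the oscillator (16), for either boundary condition. The level spacing is $\omega=2\sqrt{k_1k_2}$. The limiting levels are simple, so the eigenfunctions converge in $L^2$ to the Hermite functions $F_j$.

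The inequality $\|f\|_\infty^2\le\|f\|_2^2/Q+2\|f\|_2\|\nabla f\|_2$ shows that $\|u\|_\infty=O(Q^{-1/4})$ whenever $\langle u,Tu\rangle=O(1)$. Quartic overlaps therefore converge as well. Equation (8) at $x=0$ follows from

$$\frac{\int F_j^2F_0^2\,ds}{\int F_0^4\,ds}=\frac{\Gamma(j+1/2)}{\sqrt\pi\,j!}=r_j .$$

**Step 2: complex phases.** Relabeling the sites shifts $x$ by any multiple of $2\pi/Q$, so we may assume $x=O(1/Q)$. Then

$$Q[h^\pm(x)-h^\pm(0)]=QxK+O(1/Q),\qquad K=\mathrm{diag}(W\sin\alpha l).$$

The matrix elements of $K$ between fixed eigenvectors of $T$ tend to zero, because $\Psi^2(2\pi pl/q)\sin(2\pi pl/q)$ is odd in $l$ and has zero mean. On the complement of the lowest $i$ eigenvectors, $\|T^{-1/2}\|\le(i\omega)^{-1/2}+o(1)$. Letting first $Q$ and then $i$ grow gives $\|T^{-1/2}KT^{-1/2}\|\to0$.

On compact sets avoiding the oscillator levels, the perturbation therefore changes the resolvent of $T$ by $o(1)$ in norm. Contour integration shows that $QE_j^\pm$ and $\phi_j^\pm$ change by $o(1)$. The eigenvalue equation still gives $\langle\phi,T\phi\rangle=O(1)$, so the sup-norm bound and Eq. (8) persist. The resolvent bounds in (iv) follow once Step 3 identifies the levels with the $e_j$.

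**Step 3: narrow bands.** Take $x=\pi/2Q$. By Eq. (4), $D(E_j^\pm)=\pm2$, and by Floquet theory $e_j$ lies between $E_j^+$ and $E_j^-$. Equation (15) gives the operator inequality $h^+-E_j^+\ge cl^2/Q^2-C/Q$.

Set $v_l=\exp[\vartheta\max(0,|l|-Q/4)]\,\phi^+_{j,l}$. The eigenvalue equation implies

$$\langle v,(h^+-E_j^+)v\rangle\le2(\cosh\vartheta-1)\sum_{|l|\ge Q/4-1}v_l^2 .$$

For a small fixed $\vartheta>0$, the two inequalities show that $\|v\|_2=O(1)$. Thus $\phi_j^+$ is exponentially small at the ends of the chain, which is the only place where $h^+$ and $h^-$ differ. It is an approximate eigenvector of $h^-$, and so $|E_j^+-E_j^-|\le e^{-cQ}$.

It follows that $Q(e_j-e_0)\to j\omega$, and that $|e_i-e_j|\ge c/Q$ for all $i\ne j$. Now

$$D(E)=D'(e_j)(E-e_j)\prod_{i\ne j}\Big(1+\frac{E-e_j}{e_j-e_i}\Big),$$

and the product is $1+O(1/Q)$ for $|E-e_j|\le2Q^{-3}$. Cauchy's estimate proves (ii). From $D(E_j^\pm)=\pm2$ we then get $t_j\le e^{-cQ}$. For any $x$ in the strip, (ii) shows that $D(E)=2\kappa\cos Qx\pm2$ has a root $e_j+O(t_j)$. This root is the eigenvalue found in Step 2, which completes (iii) and (iv).

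**Step 4: ratios of hoppings.** For $j\ge1$,

$$\frac{t_0}{t_j}=\prod_{i\ne0,j}\Big|1-\frac{e_j-e_0}{e_i-e_0}\Big| .\tag{17}$$

The factors with $i>j$ are smaller than $1$. Keeping only $i\le k$ gives $\limsup t_0/t_j\le j!\,(k-j)!/k!$ for every $k>j$. Hence $t_0/t_j\to0$.

For the lower bound, take $\Lambda\ge1$ and cut the chain into blocks of $\lceil c'\sqrt{Q/\Lambda}\,\rceil$ sites. Require $f$ to have zero mean on every block that meets $|l|\le C'\sqrt{Q\Lambda}$. These are $O(\Lambda)$ conditions. For small $c'$ and large $C'$, Eq. (15) and the Poincaré inequality then give $\langle u,Tu\rangle\ge\Lambda\|u\|^2$.

So $T$ has $O(\Lambda)$ eigenvalues below $\Lambda$, and $Q(e_i-e_0)\ge ci-C$ for all $i$. Apart from finitely many factors with positive limits, the factors in Eq. (17) are therefore at least $1-C/i$. This gives $t_0/t_j\ge Q^{-C_j}$. ∎

*Ground state for a commensurate potential*—We prove the first part of Lemma 2. Let $\phi=\phi_0^+(x)$ be continued holomorphically from the positive eigenvector at real $x$. Let $R$ be the resolvent of $h^+$ at $\mu$ with the pole at $E_0^+$ removed. For $G=\sqrt\sigma\,(\phi+v)$ with $\phi^Tv=0$, Eq. (2) becomes

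$$\sigma=\frac{\nu}{\phi^T(\phi+v)^3},\qquad v=-\sigma R\,(\phi+v)^3,$$

where cubes are taken componentwise.

On the ball $\|v\|_2\le1/Q$, the denominator is $[c_0+o(1)]/\sqrt Q$. The resulting map for $v$ and its derivative are both $O^*(t_0)$. The contraction principle gives a unique solution $v=O^*(t_0)$, holomorphic in $x$, and Eq. (10) follows. By Eq. (9), $\mathrm{Re}\,\sigma>0$, so the square root is holomorphic too. Uniqueness implies $G_l(x)=G^0(x+\alpha l)$ with a $2\pi$-periodic function $G^0$.

For real $x$, the vector $G$ is real and is an eigenvector of $h^++n$ with eigenvalue $\mu$. The second eigenvalue of this matrix is at least $E_1^+>\mu$. So $G$ is its Perron-Frobenius vector, and it is positive because $\phi^TG>0$.

*Incommensurate values of $\beta$*—Finally, we prove the second part of Lemma 2. The linearization of Eq. (2) at $G^0$ is $L_+=H-\mu+3n$. We apply Eq. (11) with $X=h^+-\mu$, $Y=3n$, $u=\phi$, and $d=-\nu$. The Floquet discriminant of $L_+$ is then

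$$2+\det(h^+-\mu+3n)=2+2\nu/t_0+o(1),$$

which lies outside $[-2,2]$ throughout the strip. Hence the Green function $\Gamma_l(x)$ of $L_+$ between sites $0$ and $l$ is holomorphic in $x$. It decays exponentially in $l$, uniformly on closed substrips.

Fix $Q$, and put $\alpha'=2\pi P/Q$ and $V=-W\cos x-\mu+3(G^0)^2$. The Green function satisfies

$$\begin{aligned}-\Gamma_{l-1}(x)-\Gamma_{l+1}(x)+V(x+\alpha'l)\,\Gamma_l(x)&=\delta_{l0},\\-\Gamma_{l-1}(x+\alpha')-\Gamma_{l+1}(x-\alpha')+V(x)\,\Gamma_l(x)&=\delta_{l0}.\end{aligned}\tag{18}$$

For $\alpha$ near $\alpha'$, define two operators on bounded periodic holomorphic functions in $|\mathrm{Im}\,x|<4.5/Q$:

$$(\mathcal Lf)(x)=-f(x+\alpha)-f(x-\alpha)+V(x)f(x),\qquad(\mathcal Rf)(x)=\sum_l\Gamma_l(x)f(x+\alpha l).$$

The coefficients of $f(x+\alpha l)$ in $\mathcal{RL}f$ and $\mathcal{LR}f$ are the left sides of Eq. (18) with $\alpha$ in place of $\alpha'$. By Cauchy's estimate and the exponential decay, both products equal $1+O(\alpha-\alpha')$ in norm. So $\mathcal L$ has a uniformly bounded inverse.

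At frequency $\alpha$, the function $G^0$ solves Eq. (2) up to a residual $\varrho=O(\alpha-\alpha')$. The equation for $v=G-G^0$ is

$$v=-\mathcal L^{-1}\big(\varrho+3G^0v^2+v^3\big).$$

It is a contraction on a small ball, uniformly over the compact range of $(W,m)$. Its solution is $O(\alpha-\alpha')$, real for real $x$, and continuous in the parameters. Since $G^0$ has a positive minimum on the real axis, $G$ is positive there. ∎
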